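\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Upper Bounds for Families Avoiding a Venn Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<j<k$. We prove that a family of subsets of $\{1,\dots,n\}$ with no $k$ distinct members covering every point $0$, $j$ or $k$ times has size $O(c^{n})$, where $c<2$ depends only on $j$ and $k$. The case $j=1$ is the Erd\H{o}s--Szemer\'edi sunflower conjecture, recently proved by Buci\'c, He and Lee. Our bound follows from a counting inequality. Place $n$ points independently in the cells of a Venn diagram of $k$ sets, so that each set has the same distribution $\mu$ and the innermost and outermost cells have positive probability. We show that
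\[
\Pr(X_{1},\dots,X_{k}\in\cF)\geq\mu(\cF)^{C}
\]
for every family $\cF$, with $C$ independent of $n$, in three cases: for every distribution that is symmetric in the $k$ sets, for every distribution when $k\leq4$, and for every distribution whose other permitted cells include the singletons and are connected to the outermost cell. The proof combines the slice rank method with a lifting construction based on Reed--Solomon codes.
\end{abstract}


\maketitle

\section{Introduction}

Sets $X_{1},\dots,X_{k}\subset[n]=\{1,\dots,n\}$ sort the points of $[n]$ into the $2^{k}$ \emph{cells} of their Venn diagram. We index the cells by subsets of $[k]$, so that a point $v$ lies in the cell $\{i:v\in X_{i}\}$, and we call the cells $\emptyset$ and $[k]$ \emph{constant}. Distinct sets form a \emph{$k$-sunflower} when every point lies in a constant cell or in a singleton cell.

Erd\H{o}s and Szemer\'edi \cite{ES} conjectured that a family with no $k$-sunflower is exponentially smaller than $2^{n}$. For $k=3$ this follows from the cap set theorem \cite{CLP,EG} by a reduction of Alon, Shpilka and Umans \cite{ASU}, and Naslund and Sawin \cite{NS} gave a direct proof by Tao's slice rank method \cite{Tao}. Buci\'c, He and Lee \cite{BHL} recently proved the conjecture for all $k$, with the bound $3(2-1/(16k^{3}))^{n}$. A proof of the stronger Erd\H{o}s--Rado conjecture \cite{ER} has since been announced \cite{OpenAI}. We know that work only through its mention in \cite{KSY}, and we do not use it.

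In this paper we ask which other Venn diagrams must occur in a family that is not exponentially small. Our first result shows that the singleton cells can be replaced by the cells of any one size.

\begin{thm}
\label{thm:layer}Let $0<j<k$. There are constants $K$ and $c<2$ with the following property. If $\cF$ is a family of subsets of $[n]$ and $|\cF|>Kc^{n}$, then $\cF$ has $k$ distinct members such that every point of $[n]$ lies in exactly $0$, $j$ or $k$ of them.
\end{thm}

When $j$ or $k-j$ divides $k$, the configuration is built from sunflowers by repeating sets and taking complements and products. The first case not of this kind is $k=5$, $j=2$, for which we know of no earlier exponential bound.

The general problem is best stated as one of counting. Let $P$ be a probability measure on the cells, and call it \emph{balanced, of density $p$,} if $\sum_{S\ni i}P(S)=p$ for every $i$. Placing the points of $[n]$ in cells independently according to $P$ gives random sets $X_{1},\dots,X_{k}$, each distributed according to the $p$-biased product measure $\mu_{p}$. Put
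\[
\Lambda_{P}(\cF)=\Pr(X_{1},\dots,X_{k}\in\cF).
\]
Following H\k{a}z\l{}a, Holenstein and Mossel \cite{HHM}, we say that $P$ is polynomially same-set hitting, or \emph{polynomially hitting} for short, if there is a constant $C\geq1$ such that
\[
\Lambda_{P}(\cF)\geq\mu_{p}(\cF)^{C}
\]
for all $n$ and all families $\cF$ of subsets of $[n]$. When $0<p<1$ this forces $P([k])>0$ and $P(\emptyset)>0$, as one sees from the family of sets that contain a fixed point and the family of sets that avoid it.

\begin{question}
\label{q:main}Is every balanced $P$ with $P(\emptyset)>0$ and $P([k])>0$ polynomially hitting?
\end{question}

If every cell has positive probability the answer is yes, by reverse hypercontractivity \cite{MOS}. This is a counting counterpart of the theorem of Frankl and R\"odl \cite{FR} on intersection patterns in which every cell is large. The difficulty lies in the cells that have to stay empty. H\k{a}z\l{}a, Holenstein and Mossel \cite{HHM} allow empty cells, and arbitrary finite alphabets, under a connectivity hypothesis. Their lower bound is triply exponentially small in a power of $1/\mu_{p}(\cF)$, and they obtain a polynomial bound for symmetric distributions with $k=2$. We answer Question \ref{q:main} for three classes of measures. Two cells are \emph{adjacent} if they differ in exactly one index.

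\begin{thm}
\label{thm:main}Let $k\geq2$, and let $P$ be a balanced probability measure on the subsets of $[k]$ with $P(\emptyset)>0$ and $P([k])>0$. Then $P$ is polynomially hitting in each of the following cases.
\begin{enumerate}
\item[(a)] $P$ is invariant under permutations of $[k]$.
\item[(b)] $k\leq4$.
\item[(c)] The cells other than $[k]$ that have positive probability include all the singletons, and form a connected graph under adjacency.
\end{enumerate}
\end{thm}

Case (c) includes every measure whose support consists of $[k]$ and a simplicial complex with vertex set $[k]$. In all three cases Chernoff's inequality turns the theorem into a statement of Frankl--R\"odl type. For every $\delta>0$ there is an $\eta>0$ such that, for large $n$, each family with $\mu_{p}(\cF)\geq e^{-\eta n}$ has $k$ members whose Venn diagram has $(P(S)\pm\delta)n$ points in each cell $S$, and no points at all in the cells of probability zero.

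As in \cite{NS} and \cite{BHL}, we find configurations by means of a function of $k$ variables that is supported on them and has small slice rank. We use the following form of the rank argument, which is essentially the dimension lemma of \cite{BHL}.

\begin{lem}
\label{lem:rank}Let $B$ be a finite set, $\F$ a field, and $\mathcal{L}$ a space of functions $B\to\F$ with $\dim\mathcal{L}<|B|$. Suppose that $\mathcal{T}:B^{k}\to\F$ satisfies $\mathcal{T}(x,\dots,x)=1$ for all $x$. Suppose also that $\mathcal{T}=\mathcal{T}_{2}+\dots+\mathcal{T}_{k}$, where $\mathcal{T}_{i}$ belongs to $\mathcal{L}$ as a function of $x_{i}$ whenever the other variables are fixed. Then $\mathcal{T}$ is nonzero at some tuple whose entries are not all equal.
\end{lem}

\begin{proof}
Choose $h:B\to\F$ orthogonal to $\mathcal{L}$ with $h(x)\neq0$ for some $x$. Then
\[
\sum_{x_{2},\dots,x_{k}\in B}\mathcal{T}(x,x_{2},\dots,x_{k})h(x_{2})\cdots h(x_{k})=0,
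\]
while the term with $x_{2}=\dots=x_{k}=x$ is nonzero.
\end{proof}

Buci\'c, He and Lee build their function by adding one petal at a time, using interpolation. Our main new step, Lemma \ref{lem:extend}, adds a set to an \emph{arbitrary} diagram for which such a function is known. It does so after enlarging the alphabet to a disjoint union of copies of the old one, indexed by the words of a Reed--Solomon code. The step can therefore be alternated with complementation, and running the Euclidean algorithm in this way reaches every pair $(j,k)$.

In section \ref{sec:count} we pass from existence to counting. There we control the size of the configuration with a polynomial of the kind used by Frankl and Wilson \cite{FW}. We then average over random substructures, as Fox and Lov\'asz \cite{FL} did for arithmetic triangles, and combine diagrams by the product argument of Frankl and R\"odl \cite{FR90}. Theorems \ref{thm:layer} and \ref{thm:main} are proved in section \ref{sec:proofs}.

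\begin{rem}
We do not improve any bound for sunflowers themselves. For $j=1$ our constants are worse than those of \cite{BHL}, and we obtain nothing on the Erd\H{o}s--Rado problem. We also fall short of a full answer to Question \ref{q:main}. For example, we cannot treat the measures with $k=5$ whose nonconstant cells are the five edges of a pentagon.
\end{rem}

\section{\label{sec:testers}Testers for Venn Diagrams}

A \emph{weight} on $[k]$ is a nonnegative function $w$ on the nonconstant cells such that $\sum_{S\ni i}w(S)$ does not depend on $i$. A \emph{diagram} is a nonzero weight with integer values. A $k$-tuple of sets \emph{has diagram $w$} if exactly $w(S)$ points lie in each nonconstant cell $S$. We write $\Delta$ for the function that equals $1$ when all of its arguments coincide, and $0$ otherwise.

\begin{defn}
\label{def:tester}An \emph{$\varepsilon$-tester} for a diagram $w$ on $[k]$ consists of a finite set $V$, a nonempty family $\Sigma$ of subsets of $V$ of a common size $r$ with $0<r<|V|$, and a function $T:\Sigma^{k}\to\Z$ with the following properties.
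\begin{enumerate}
\item $T(x,\dots,x)=1$ for all $x\in\Sigma$.
\item If $T(x_{1},\dots,x_{k})\neq0$ and the $x_{i}$ are not all equal, then $(x_{1},\dots,x_{k})$ has diagram $w$.
\item There is a list of at most $\varepsilon|\Sigma|$ functions $\Sigma\to\Z$ such that $T$ is a sum of terms $f(x_{i})G$, where $i\geq2$, $f$ is on the list, and $G$ is an integer-valued function of the variables other than $x_{i}$.
\end{enumerate}
The diagram is \emph{testable} if it has an $\varepsilon$-tester for every $\varepsilon>0$.
\end{defn}

The diagram on $[2]$ with $w(\{1\})=w(\{2\})=1$ is testable: let $\Sigma$ consist of the singletons of a large set, and take $T=1$. If $w$ is testable then so is its \emph{complement} $S\mapsto w([k]\setminus S)$, since we may replace each $x\in\Sigma$ by $V\setminus x$.

We now describe how to add a set. Let $w$ be a diagram on $[k]$. For each nonconstant cell $S\ni1$ choose an integer $u(S)$ with $0\leq u(S)\leq w(S)$, not all of them zero. Given $(x_{1},\dots,x_{k})$ with diagram $w$, form $y$ from $x_{1}$ by deleting $u(S)$ points of each such cell $S$ and adding $\sum_{S}u(S)$ points that lie in none of the $x_{i}$. The diagram of $(x_{1},\dots,x_{k},y)$ depends only on $w$ and $u$, and we call it an \emph{extension} of $w$. The extension with $u(S)=w(S)$ for all nonconstant $S\ni1$ is the \emph{full extension}. Its occupied nonconstant cells are those of $w$ together with $\{k+1\}$.

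\begin{lem}
\label{lem:extend}Every extension of a testable diagram is testable.
\end{lem}

\begin{proof}
Let $(V,\Sigma,T)$ be an $\varepsilon$-tester for $w$. We construct a $2\varepsilon$-tester for the extension. Choose a prime $Q\geq\max(|V|,r/\varepsilon)$, and regard $V$ as a subset of $\F_{Q}$. Let $\Sigma'$ consist of the graphs of all functions $A\to\F_{Q}$ with $A\in\Sigma$. These are $r$-element subsets of $V\times\F_{Q}$, and $|\Sigma'|=Q^{r}|\Sigma|$.

For $A\in\Sigma$ and a polynomial $\varphi$ over $\F_{Q}$ of degree less than $r$, let $A^{\varphi}$ be the graph of $\varphi$ on $A$. By interpolation, each member of $\Sigma'$ equals $A^{\varphi}$ for exactly one pair $(A,\varphi)$. Define
\[
T'(A_{1}^{\varphi_{1}},\dots,A_{k}^{\varphi_{k}})=T(A_{1},\dots,A_{k})\,\Delta(\varphi_{1},\dots,\varphi_{k}).
\]
This is again an $\varepsilon$-tester for $w$. Indeed, $(A_{1}^{\varphi},\dots,A_{k}^{\varphi})$ has the same diagram as $(A_{1},\dots,A_{k})$, and each function $f$ on the old list gives the $Q^{r}$ functions $A^{\psi}\mapsto f(A)\one[\psi=\varphi]$ for the new list.

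Put $N=T'-\Delta$, and let $\mathbf{x}=(A_{1}^{\varphi},\dots,A_{k}^{\varphi})$ be a tuple with $N(\mathbf{x})\neq0$. Choose a set $U\subset A_{1}$ made up of $u(S)$ points from each nonconstant cell $S\ni1$ of $(A_{1},\dots,A_{k})$. If $y\in\Sigma'$ is the graph of a function $g$ on $A_{1}$, let
\[
E_{\mathbf{x}}(y)=\prod_{v\in A_{1}\setminus U}\one[g(v)=\varphi(v)]\ \prod_{v\in U}\bigl(\one[g(v)=\varphi(v)]-1\bigr),
\]
and let $E_{\mathbf{x}}(y)=0$ for all other $y$. If $N(\mathbf{x})=0$, put $E_{\mathbf{x}}=0$. Our tester is
\[
T''(\mathbf{x},y)=\Delta(\mathbf{x},y)+N(\mathbf{x})E_{\mathbf{x}}(y).
\]

Property (1) is clear. If $E_{\mathbf{x}}(y)\neq0$, then $y$ comes from $x_{1}$ by replacing the points above $U$ with points off the graph of $\varphi$. That graph contains every $x_{i}$, so property (2) holds. For property (3), write
\[
T''(\mathbf{x},y)=T'(\mathbf{x})\one[y=x_{1}]+N(\mathbf{x})\bigl(E_{\mathbf{x}}(y)-\one[y=x_{1}]\bigr).
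\]
The first summand inherits the required form from $T'$, because $\one[y=x_{1}]$ does not involve $x_{2},\dots,x_{k}$. In the second summand, expand the product over $U$. The term that contains every indicator cancels $\one[y=x_{1}]$, and each remaining term does not depend on $g(v)$ for some $v\in U$. So for each $\mathbf{x}$, the second summand is an integer combination of indicator functions of sets of the form
\[
\{y\in\Sigma':\ y\text{ is the graph of a function on }A\text{ with prescribed values on }A\setminus\{v\}\},
\]
where $v\in A\in\Sigma$. There are at most $rQ^{r-1}|\Sigma|\leq\varepsilon|\Sigma'|$ such sets, and we add their indicator functions to the list.
\end{proof}

Repeated full extensions show that the \emph{sunflower diagram}, which gives weight $1$ to each singleton, is testable for every $k\geq2$. Alternating them with complements gives the following.

\begin{lem}
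\label{lem:euclid}Let $0<j<k$. There are an integer $h\geq2$, a testable diagram $w$ on $[h]$, and positive integers $m_{1},\dots,m_{h}$ with sum $k$, such that $\sum_{i\in S}m_{i}=j$ whenever $w(S)>0$.
\end{lem}

\begin{proof}
We use induction on $k$. If $k=2j$, take the sunflower diagram on $[2]$ and $m_{1}=m_{2}=j$. If $k>2j$, take the full extension of the diagram for the pair $(j,k-j)$, and give the new index multiplicity $j$. If $k<2j$, then $k>2(k-j)$, so the previous case gives a diagram for the pair $(k-j,k)$, and we take its complement.
\end{proof}

\section{\label{sec:count}Counting Copies of a Diagram}

We regard a weight as a measure on the cells, and write $\delta_{S}$ for the unit mass at $S$. A weight $w$ is \emph{unavoidable} if every probability measure
\begin{equation}
\lambda w+\beta_{0}\delta_{\emptyset}+\beta_{1}\delta_{[k]},\qquad\lambda\geq0,\quad\beta_{0},\beta_{1}>0,\label{eq:form}
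\end{equation}
is polynomially hitting. The aim of this section is to show that testable diagrams are unavoidable.

\subsection{Combining diagrams}

\begin{lem}
\label{lem:replace}Let $P=M+\theta D$, where $M$ is a nonnegative measure, $\theta>0$, and $D$ is a probability measure on the constant cells. Let $P'$ be a balanced probability measure with the same density as $D$. If $P$ and $P'$ are polynomially hitting, then so is $M+\theta P'$.
\end{lem}

\begin{proof}
Let $p'$ be the density of $D$, and let $C'$ be the exponent for $P'$. To sample from $P$, mark each point with probability $\theta$. Place the marked points according to $D$, and the others according to the normalization of $M$. Let $Y$ be the set of marked points, let $X_{1}',\dots,X_{k}'$ be the sets formed by the unmarked points, and put
\[
\mathcal{G}=\{Z\subset Y:\ Z\cup X_{i}'\in\cF\text{ for every }i\}.
\]
Then $\Lambda_{P}(\cF)=\E\,\mu_{p'}(\mathcal{G})$. Now place the marked points according to $P'$ instead. If the resulting sets $Z_{1},\dots,Z_{k}\subset Y$ all lie in $\mathcal{G}$, then every $Z_{i}\cup X_{i}'$ lies in $\cF$. By Jensen's inequality,
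\[
\Lambda_{M+\theta P'}(\cF)\geq\E\,\Lambda_{P'}(\mathcal{G})\geq\E\,\mu_{p'}(\mathcal{G})^{C'}\geq\Lambda_{P}(\cF)^{C'}.\qedhere
\]
\end{proof}

\begin{lem}
\label{lem:cone}
\begin{enumerate}
\item[(i)] A nonnegative combination of unavoidable weights is unavoidable.
\item[(ii)] Suppose that for every $\beta>0$ there is a $\lambda_{0}>0$ such that the probability measure (\ref{eq:form}) is polynomially hitting whenever $\beta_{0},\beta_{1}\geq\beta$ and $\lambda\leq\lambda_{0}$. Then $w$ is unavoidable.
\end{enumerate}
\end{lem}

\begin{proof}
For a weight $w$, let $\bar{w}$ be the measure on the constant cells that has the same total mass as $w$ and gives mass $\sum_{S\ni1}w(S)$ to $[k]$. Write $b=\beta_{0}\delta_{\emptyset}+\beta_{1}\delta_{[k]}$.

(i) Multiples of unavoidable weights are unavoidable by definition, so it is enough to consider a probability measure $w+w'+b$ with $w$ and $w'$ unavoidable. The measure $w+(\bar{w}'+b)$ is polynomially hitting, and so is the normalization of $w'+b$. Lemma \ref{lem:replace} lets us replace $\bar{w}'+b$ with $w'+b$.

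(ii) Given (\ref{eq:form}), let $\beta=\min(\beta_{0},\beta_{1})$ and choose a positive integer $L\geq\lambda/(2\beta\lambda_{0})$. For $0\leq s\leq L$ put
\[
b_{s}=(1-s/L)\lambda\bar{w}+b,\qquad P_{s}=(s/L)\lambda w+b_{s}.
\]
The measure $P_{0}$ lives on the constant cells, so it is polynomially hitting with $C=1$. We pass from $P_{s}$ to $P_{s+1}$ by replacing $b_{s}$ with $(\lambda/L)w+b_{s+1}$. These two measures have the same total mass, which lies between $2\beta$ and $1$, and their normalizations have the same density. The normalization of the second is polynomially hitting by hypothesis. By Lemma \ref{lem:replace} and induction, $P_{L}$ is polynomially hitting.
\end{proof}

\subsection{From testers to counts}

For $x_{1},\dots,x_{k}\in\Sigma^{m}$, call a coordinate $l\in[m]$ \emph{active} if the entries $x_{1,l},\dots,x_{k,l}$ are not all equal. We need to prescribe the number of active coordinates exactly.

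\begin{lem}
\label{lem:exact}Let $(V,\Sigma,T)$ be an $8^{-(k-1)}$-tester for $w$, let $q$ be a prime, and let $m=2q-1$. If $B\subset\Sigma^{m}$ and $|B|\geq2^{-q}|\Sigma|^{m}$, then some tuple in $B^{k}$ has exactly $q$ active coordinates, and has diagram $w$ in each of them.
\end{lem}

\begin{proof}
We work over $\F_{q}$. Let $N=T-\Delta$, and write $T_{l}$ and $N_{l}$ for these functions evaluated in coordinate $l$. Define
\[
\mathcal{T}=\sum_{\substack{J\subset[m]\\ |J|<q}}(-1)^{|J|}\prod_{l\in J}N_{l}\prod_{l\notin J}T_{l}.
\]
Consider a tuple whose set of active coordinates is $I$. For $l\in I$ we have $N_{l}=T_{l}$, and for $l\notin I$ we have $N_{l}=0$ and $T_{l}=1$. So $\mathcal{T}=1$ if $I$ is empty, and otherwise
\[
\mathcal{T}=\prod_{l\in I}T_{l}\ \sum_{s<q}(-1)^{s}\binom{|I|}{s}=(-1)^{q-1}\binom{|I|-1}{q-1}\prod_{l\in I}T_{l}.
\]
The binomial coefficient is zero for $1\leq|I|<q$, and is divisible by $q$ for $q<|I|\leq2q-1$. It therefore suffices to find a tuple in $B^{k}$, with entries not all equal, at which $\mathcal{T}\neq0$.

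Let $t=\lceil q/(k-1)\rceil$. Let $\mathcal{L}$ be the span of the functions on $\Sigma^{m}$ obtained as follows: choose $t$ coordinates, apply a function from the tester's list in each of them, and multiply the results by an arbitrary function of the remaining coordinates. Then
\[
\dim\mathcal{L}\leq\binom{m}{t}8^{-(k-1)t}|\Sigma|^{m}<4^{q}\,8^{-q}|\Sigma|^{m}\leq|B|.
\]
Each term of $\mathcal{T}$ has at least $q$ factors $T_{l}$. Expand them using property (3) of Definition \ref{def:tester}. In every resulting product, some variable $x_{i}$ with $i\geq2$ receives a function from the list in at least $t$ coordinates, so the product lies in $\mathcal{L}$ as a function of $x_{i}$. Now apply Lemma \ref{lem:rank} to the restrictions of $\mathcal{T}$ and $\mathcal{L}$ to $B$.
\end{proof}

\begin{prop}
\label{prop:count}Every testable diagram is unavoidable.
\end{prop}

\begin{proof}
Fix an $8^{-(k-1)}$-tester $(V,\Sigma,T)$ for $w$. By Lemma \ref{lem:cone}(ii), it is enough to treat a measure $P$ of the form (\ref{eq:form}) with $\beta_{0},\beta_{1}\geq\beta$ and $\lambda\leq\beta/(2|V|)$. Its density $p$ satisfies $\beta\leq p\leq1-\beta$. Let $\alpha=\mu_{p}(\cF)$, which we may assume is positive. By Bertrand's postulate there is a prime $q$ with
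\[
\log_{2}(2/\alpha)\leq q\leq2\log_{2}(2/\alpha).
\]
Put $m=2q-1$ and $a=\lambda m|V|/q$, so that $a\leq\beta$.

Give each point of $[n]$ an independent random label. With probability $a$ the label is a uniformly random pair $(l,v)\in[m]\times V$. With probability $p-ar/|V|$ it is ``in'', and otherwise it is ``out''. Since $a\leq\min(p,1-p)$, these probabilities are nonnegative. For $x\in\Sigma^{m}$, let $\Phi(x)\subset[n]$ consist of the points labelled ``in'' and the points labelled by a pair $(l,v)$ with $v\in x_{l}$. For each fixed $x$, the set $\Phi(x)$ has distribution $\mu_{p}$.

Call a tuple $(x_{1},\dots,x_{k})$ of elements of $\Sigma^{m}$ \emph{good} if it has exactly $q$ active coordinates, and has diagram $w$ in each of them. For a fixed good tuple, the points of $[n]$ fall independently into the cells of $(\Phi(x_{1}),\dots,\Phi(x_{k}))$, and a nonconstant cell $S$ has probability
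\[
a\cdot\frac{q\,w(S)}{m|V|}=\lambda w(S).
\]
The probabilities of the two constant cells are then determined by the density $p$ and the total mass, so they too agree with $P$. Hence a fixed good tuple is mapped into $\cF^{k}$ with probability exactly $\Lambda_{P}(\cF)$.

The set $B=\{x\in\Sigma^{m}:\Phi(x)\in\cF\}$ has expected density $\alpha$. So with probability at least $\alpha/2$ its density is at least $\alpha/2\geq2^{-q}$, and then $B^{k}$ contains a good tuple by Lemma \ref{lem:exact}. There are at most $|\Sigma|^{km}$ good tuples, and the union bound gives
\[
\Lambda_{P}(\cF)\geq\frac{\alpha}{2}\,|\Sigma|^{-2kq}\geq\Bigl(\frac{\alpha}{2}\Bigr)^{1+4k\log_{2}|\Sigma|}.
\]
If $\alpha\leq1-1/(2k)$, then $\alpha/2\geq\alpha^{2k+1}$ and we are done. If $\alpha>1-1/(2k)$, then directly $\Lambda_{P}(\cF)\geq1-k(1-\alpha)\geq\alpha^{2k}$.
\end{proof}

\section{\label{sec:proofs}Symmetric, Small and Connected Diagrams}

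To prove Theorem \ref{thm:main} we must show in each case that the restriction of $P$ to the nonconstant cells is an unavoidable weight. We first record one more operation. If $\pi:[k]\to[h]$ is onto and $w$ is a weight on $[h]$, the \emph{pullback} of $w$ gives weight $w(S)$ to the cell $\pi^{-1}(S)$, and weight zero to all other cells. Passing to the pullback only repeats and reorders the random sets $X_{i}$. So a weight is unavoidable if and only if its pullback is.

\subsection{Symmetric diagrams}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $0<j<k$. Pull back the diagram of Lemma \ref{lem:euclid} along a map $[k]\to[h]$ whose fibres have sizes $m_{1},\dots,m_{h}$. By Proposition \ref{prop:count}, this gives a nonzero unavoidable weight supported on cells of size $j$. Summing its images under all permutations of $[k]$ gives a positive multiple of the indicator function of the cells of size $j$. Every symmetric weight is a nonnegative combination of these indicator functions, so Lemma \ref{lem:cone}(i) finishes the proof.
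\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layer}]
Let $P$ spread mass $1/2$ evenly over the cells of size $j$, and let $P(\emptyset)=j/(2k)$ and $P([k])=(k-j)/(2k)$. This measure is symmetric and has density $1/2$, so it is polynomially hitting with some exponent $C$. A point lies in exactly one of two given sets $X_{i},X_{i'}$ with probability $\gamma=j(k-j)/(k(k-1))>0$. If $\cF$ has no configuration of the required kind, then $X_{1},\dots,X_{k}$ can all lie in $\cF$ only when two of them coincide. Hence
\[
\bigl(|\cF|/2^{n}\bigr)^{C}\leq\Lambda_{P}(\cF)\leq\binom{k}{2}(1-\gamma)^{n},
\]
and we may take $c=2(1-\gamma)^{1/C}$.
\end{proof}

\subsection{Four sets}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By taking a pullback we may assume that $k=4$. We use Shapley's classification of minimal balanced collections \cite{Shapley}. It says that the cone of weights on $[4]$ is generated by its extreme rays, that each extreme ray is determined by its support, and that up to permutations of $[4]$ the supports are the following, where $12$ stands for $\{1,2\}$ and so on:
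\begin{gather*}
\{12,34\},\quad\{123,4\},\quad\{12,3,4\},\quad\{1,2,3,4\},\\
\{34,124,123\},\quad\{234,134,124,123\},\\
\{12,13,23,4\},\quad\{34,24,14,123\},\quad\{124,13,23,4\}.
\end{gather*}
The first row consists of pullbacks of sunflower diagrams, and the second of pullbacks of their complements. For the third row, start with the testable diagram on $[3]$ with cells $12,13,23$, which is the complement of a sunflower diagram. The first entry is its full extension, and the second is the complement of the first. The third is its extension with $u(13)=1$ and $u(12)=0$. So all nine are unavoidable by Lemma \ref{lem:extend} and Proposition \ref{prop:count}, and Lemma \ref{lem:cone}(i) applies.
\end{proof}

\subsection{Connected diagrams}

Here we start from a sunflower and change one set at a time. We need the following case of reverse hypercontractivity \cite{MOS}, and we include a short proof.

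\begin{lem}
\label{lem:reverse}Let $\rho$ be a probability measure on a finite product $\mathcal{X}\times\mathcal{Y}$ that gives positive mass to every pair, and let $\sigma$ and $\tau$ be its marginals. There is an integer $L\geq1$ such that
\[
\rho^{n}(A\times B)\geq\bigl(\sigma^{n}(A)\tau^{n}(B)\bigr)^{L}
\]
for all $n$, all $A\subset\mathcal{X}^{n}$ and all $B\subset\mathcal{Y}^{n}$.
\end{lem}

\begin{proof}
Let $\gamma$ be the least mass of a pair, and take $L\geq1+1/(2\gamma^{3})$. We show that $\E[(f(x)g(y))^{L}]\geq(\E f\cdot\E g)^{L}$ for nonnegative $f$ and $g$. This inequality passes from $n=1$ to all $n$ by induction, conditioning on the first coordinate. Applied to indicator functions, it gives the lemma.

For $n=1$ we may assume that $f=1+u$ and $g=1+v$ with $\E u=\E v=0$. Then $\max u\geq\gamma\|u\|_{\infty}$ and $\max v\geq\gamma\|v\|_{\infty}$. At a pair where both maxima are attained,
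\[
fg-1\geq\max u+\max v\geq2\gamma\bigl(\|u\|_{\infty}\|v\|_{\infty}\bigr)^{1/2}.
\]
For $t\geq0$ we have $t^{L}\geq1+L(t-1)+\binom{L}{2}\max(t-1,0)^{2}$. Since $\E[fg-1]=\E[uv]$, it follows that
\[
\E[(fg)^{L}]\geq1-L\|u\|_{\infty}\|v\|_{\infty}+4\gamma^{3}\binom{L}{2}\|u\|_{\infty}\|v\|_{\infty}\geq1.\qedhere
\]
\end{proof}

\begin{lem}
\label{lem:move}Let $P$ and $P'$ be balanced probability measures of the same density, and let $i\in[k]$. Suppose that for every $S\subset[k]\setminus\{i\}$,
\[
P'(S)+P'(S\cup\{i\})=P(S)+P(S\cup\{i\}),
\]
and that both terms on the left are positive whenever $P'(S)\neq P(S)$. If $P$ is polynomially hitting, then so is $P'$.
\end{lem}

\begin{proof}
Let $\mathcal{X}$ be the set of $S\subset[k]\setminus\{i\}$ with $P'(S)\neq P(S)$, which we may assume is nonempty. Identify the cells $S$ and $S\cup\{i\}$, for $S\in\mathcal{X}$, with $\mathcal{X}\times\{0,1\}$. The measures $P$ and $P'$ agree on all other cells. Their normalized restrictions $\rho$ and $\rho'$ to $\mathcal{X}\times\{0,1\}$ therefore have the same marginals $\sigma$ and $\tau$. Moreover $\rho'$ gives positive mass to every pair.

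Condition on the set $Y$ of points that land in $\mathcal{X}\times\{0,1\}$, and on the cells of all other points. This information has the same distribution under $P$ and $P'$. Given it, the event that $X_{i'}\in\cF$ for all $i'\neq i$ is a set $A\subset\mathcal{X}^{Y}$, and the event that $X_{i}\in\cF$ is a set $B\subset\{0,1\}^{Y}$. By Lemma \ref{lem:reverse},
\[
(\rho')^{Y}(A\times B)\geq\bigl(\sigma^{Y}(A)\tau^{Y}(B)\bigr)^{L}\geq\rho^{Y}(A\times B)^{2L}.
\]
Jensen's inequality now gives $\Lambda_{P'}(\cF)\geq\Lambda_{P}(\cF)^{2L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $R$ be the support of $P$ with $[k]$ removed. Let $w$ be the restriction of $P$ to the nonconstant cells, and put $c=\sum_{S\ni1}w(S)$. By Lemma \ref{lem:cone}(ii), it is enough to treat a measure $P^{*}$ of the form (\ref{eq:form}) with $0<\lambda kc<\beta_{0}$.

Let $P_{0}$ be the probability measure that gives mass $\lambda c$ to each singleton, mass $\beta_{1}$ to $[k]$, and the remaining mass, which is positive, to $\emptyset$. It has the same density as $P^{*}$. It is polynomially hitting by Proposition \ref{prop:count}, applied to the sunflower diagram.

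For adjacent cells $S$ and $S\cup\{i\}$ in $R$, with $S\neq\emptyset$ and $i\notin S$, define the signed measure
\[
e_{S,i}=\delta_{S\cup\{i\}}-\delta_{S}-\delta_{\{i\}}+\delta_{\emptyset}.
\]
By Lemma \ref{lem:move}, adding a real multiple of $e_{S,i}$ to a polynomially hitting measure gives another one, provided that the result is positive on these four cells. Since $R$ is connected, we can use small multiples to give positive mass to the cells of $R$ one after another. This produces a polynomially hitting measure $P_{1}$ with the same support and density as $P^{*}$, and the same mass on $[k]$.

The difference $P^{*}-P_{1}$ is supported on $R$ and has total mass zero. By connectedness, it is a linear combination of differences $\delta_{S\cup\{i\}}-\delta_{S}$ of adjacent cells of $R$. It can therefore be written as
\[
P^{*}-P_{1}=\sum_{S,i}a_{S,i}\,e_{S,i}+\sum_{i}a_{i}\bigl(\delta_{\{i\}}-\delta_{\emptyset}\bigr).
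\]
Summing over the cells that contain $i$ shows that $a_{i}=0$. Now pass from $P_{1}$ to $P^{*}$ in $L$ rounds, each of which adds the terms $(a_{S,i}/L)e_{S,i}$ one at a time. Every measure met along the way is within $O(1/L)$ of the segment from $P_{1}$ to $P^{*}$, so for large $L$ it is positive on $R$. Hence $P^{*}$ is polynomially hitting.
\end{proof}

\end{document}
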